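\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Stein}{Steingr\'{\i}msson}
\newcommand{\maj}{\mathrm{maj}}   \newcommand{\comaj}{\mathrm{comaj}}
\newcommand{\inv}{\mathrm{inv}}   \newcommand{\mak}{\mathrm{mak}}
\newcommand{\makl}{\mathrm{makl}} \newcommand{\comakl}{\mathrm{comakl}}
\newcommand{\mad}{\mathrm{mad}}   \newcommand{\bast}{\mathrm{bast}}
\newcommand{\foze}{\mathrm{foze}} \newcommand{\sist}{\mathrm{sist}}
\newcommand{\des}{\mathrm{des}}   \newcommand{\asc}{\mathrm{asc}}
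\newcommand{\head}{\mathrm{head}} \newcommand{\last}{\mathrm{last}}
\newcommand{\Des}{\mathrm{Des}}   \newcommand{\DT}{\mathrm{DT}}
\newcommand{\DB}{\mathrm{DB}}

\title[Classification of Mahonian equidistributions]{The classification of
Mahonian $3$-function equidistributions over permutations avoiding a pattern
of length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini conjectured a complete list of the equidistributions between the fourteen
Mahonian $3$-functions of Babson and \Stein{} over permutations avoiding a
classical pattern of length three. We prove the conjecture, with two corrections
to the list as first printed. More generally, we solve the same problem for all
$65$ Mahonian statistics that equal the number of descents plus a real linear
combination of vincular patterns of length three with one adjacency. The $390$
pairs of a statistic and a pattern fall into exactly $88$ classes, and two pairs
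are equidistributed for every length as soon as they are equidistributed for
length five. The proofs use Dyck paths, block decompositions and a
noncommutative generating function.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sym_n$ be the set of permutations of $[n]=\{1,\dots,n\}$, written as words,
and let $\Sym_n(\pi)$ consist of those with no subsequence in the same relative
order as $\pi$. If $\sigma(i)>\sigma(i+1)$, then $i$ is a \emph{descent},
$\sigma(i)$ a \emph{descent top} and $\sigma(i+1)$ a \emph{descent bottom}. These
form the sets $\Des(\sigma)$, $\DT(\sigma)$ and $\DB(\sigma)$. We put
$\des=|\Des|$, $\asc=n-1-\des$, $\head(\sigma)=\sigma(1)$ and
$\last(\sigma)=\sigma(n)$. A statistic is \emph{Mahonian} if its generating
polynomial over $\Sym_n$ is $[n]_q!=[1]_q\cdots[n]_q$ for every $n$, where
$[m]_q=1+q+\dots+q^{m-1}$.

In an occurrence of a \emph{vincular pattern} the underlined letters must be
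adjacent. A pattern in parentheses denotes the statistic counting its
occurrences. Thus $(\ul{21})=\des$, and $(2\ul{31})\sigma$ counts the pairs $j<i$
with $\sigma(i+1)<\sigma(j)<\sigma(i)$. Our patterns are never anchored at the
ends of the permutation. The \emph{reverse} $\sigma^r$ is $\sigma$ read
backwards, and the \emph{complement} $\sigma^c$ has $n+1-x$ in place of $x$. For
a statistic $F$ and $g\in\{r,c,rc\}$ we set $F^g(\sigma)=F(\sigma^g)$.

Babson and \Stein{} \cite{BS} singled out the fourteen Mahonian $3$-functions in
Table~\ref{t:fourteen}. We use the names given to them in \cite{Am}.

\begin{table}[ht]
\begin{tabular}{ll|ll}
$\maj$ & $(1\ul{32})+(2\ul{31})+(3\ul{21})+\des$ &
$\bast''$ & $(1\ul{32})+(3\ul{12})+(3\ul{21})+\des$\\[.5ex]
$\inv$ & $(\ul{23}1)+(\ul{31}2)+(\ul{32}1)+\des$ &
$\foze$ & $(\ul{21}3)+(3\ul{21})+(\ul{13}2)+\des$\\[.5ex]
$\mak$ & $(1\ul{32})+(\ul{31}2)+(\ul{32}1)+\des$ &
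$\foze'$ & $(1\ul{32})+2(2\ul{31})+\des$\\[.5ex]
$\makl$ & $(1\ul{32})+(2\ul{31})+(\ul{32}1)+\des$ &
$\foze''$ & $(\ul{23}1)+2(\ul{31}2)+\des$\\[.5ex]
$\mad$ & $2(2\ul{31})+(\ul{31}2)+\des$ &
$\sist$ & $2(\ul{13}2)+(2\ul{13})+\des$\\[.5ex]
$\bast$ & $(\ul{13}2)+(\ul{21}3)+(\ul{32}1)+\des$ &
$\sist'$ & $2(\ul{13}2)+(2\ul{31})+\des$\\[.5ex]
$\bast'$ & $(\ul{13}2)+(\ul{31}2)+(\ul{32}1)+\des$ &
$\sist''$ & $(\ul{13}2)+2(2\ul{31})+\des$
\end{tabular}
\medskip
\caption{The fourteen nonnegative Mahonian $3$-functions.}\label{t:fourteen}
\end{table}

For a statistic $F$ and $\pi\in\Sym_3$, define two sequences of polynomials,
\[
[F,\pi]=\Big(\sum_{\sigma\in\Sym_n(\pi)}q^{F(\sigma)}\Big)_{n\ge1},\qquad
\ol{[F,\pi]}=\Big(\sum_{\sigma\in\Sym_n(\pi)}q^{\binom n2-F(\sigma)}\Big)_{n\ge1}.
\]
We are interested in equalities $[F,\pi]=[G,\tau]$. The cases $F=G=\maj$ and
$F=G=\inv$ were determined by Dokos et al.\ \cite{DDJSS}. Amini \cite{Am} studied
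all fourteen statistics. He proved many equalities, and conjectured that a
certain table, found by computer, lists exactly the true ones. Parts of the table
have since been confirmed.
\begin{center}
\begin{tabular}{ll}
Statistics & Reference\\\hline
$\maj$ and $\bast$ & Chen \cite{Ch}\\
$\inv$ and $\foze''$; $\maj$ and $\makl$ & Do, Tran and Vajnovszki \cite{DTV}\\
$\bast$ and $\foze$ over $\Sym_n(312)$ & Hoang \cite{Ho}
\end{tabular}
\end{center}
To our knowledge the following conjectured equalities have remained open:
\begin{equation}\label{e:open}
\begin{gathered}
{[\makl,132]}=[\bast,132]=[\foze,213],\qquad [\bast,123]=[\foze,123],\\
[\mad,132]=[\sist',213],\qquad [\mad,213]=[\sist'',213],\\
[\sist,312]=[\sist',312],\qquad [\sist,231]=[\sist'',312].
\end{gathered}
\end{equation}

The problem has recently become larger. Babson and \Stein{} observed that their
classification needs nonnegative coefficients, and that further Mahonian
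statistics appear without this hypothesis. Let $\M$ be the set of Mahonian
statistics of the form
\begin{equation}\label{e:form}
\des+\sum_{xyz\in\Sym_3}\big(a_{xyz}\,(x\ul{yz})+b_{xyz}\,(\ul{xy}z)\big),
\qquad a_{xyz},\,b_{xyz}\in\mathbb R.
\end{equation}

\begin{theorem}[Babson--\Stein{} \cite{BS26}]\label{th:BS}
Up to reverse and complement, Table~\ref{t:fourteen} contains every Mahonian
statistic that is a nonnegative real combination of vincular patterns of length
at most three. The set $\M$ has exactly $65$ elements.
\end{theorem}

We classify the equidistributions for all of $\M$.

\begin{theorem}\label{th:main}
For $F,G\in\M$ and $\pi,\tau\in\Sym_3$ the following are equivalent.
\begin{enumerate}
\item $[F,\pi]=[G,\tau]$.
\item The distribution of $F$ over $\Sym_5(\pi)$ equals that of $G$ over
$\Sym_5(\tau)$.
\item The pairs $(F,\pi)$ and $(G,\tau)$ receive the same label from
Table~\ref{t:main} in \S\ref{s:summary}.
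\end{enumerate}
The $390$ pairs form exactly $88$ classes. The $84$ pairs with $F$ in
Table~\ref{t:fourteen} form exactly $44$ classes. Agreement for all $n\le4$ does
not imply \textup{(1)}.
\end{theorem}

In particular all of \eqref{e:open} holds. Remark~\ref{r:amini} compares our
table with Amini's. Theorem~\ref{th:BS}, whose second part rests on a computer
search, is used only to know that our explicit list of statistics exhausts $\M$.
Most of the equalities come from Theorem~\ref{th:area}, which says that
$(\ul{13}2)$, $(\ul{31}2)$ and $(3\ul{12})$ are equidistributed over the
$231$-avoiding permutations with any prescribed set of descent tops.

We write $\alpha\oplus\beta$ for $\alpha$ followed by a copy of $\beta$ on larger
letters, and $1\ominus\alpha$ for $\alpha$ preceded by a new largest letter. A
nonempty $231$-avoiding permutation can be written uniquely as
$(1\ominus\alpha)\oplus\beta$, and uniquely as $\alpha\oplus(1\ominus\beta)$, with
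$\alpha,\beta$ avoiding $231$ and possibly empty. Throughout, $N=\binom n2$ and
$T=\binom{n-1}2$.

\section{Equidistributions via trivial bijections}

We begin with some known identities, see \cite{BS26}. Put
\begin{equation}\label{e:delta}
\delta=(\ul{31}2)-(\ul{13}2)=\head-1-\des,\qquad
\eps=(2\ul{31})-(2\ul{13})=n-\last-\des .
\end{equation}
For the first formula, fix a letter $x\ne\head(\sigma)$ and read the letters
before it. The number of downward crossings of the level $x$ minus the number of
upward crossings is $\chi(\head(\sigma)>x)-\chi(x\in\DB(\sigma))$, where $\chi$
is the indicator. Now sum over $x$. The second formula follows since
$\eps=\delta^{rc}$. Note that $\delta^c=-\delta$ and $\eps^c=-\eps$.

Classifying nonadjacent inversions by the letter after the first entry, or by
the letter before the second, gives
\begin{equation}\label{e:inv}
\inv-\des=(\ul{23}1)+(\ul{32}1)+(\ul{31}2)=(2\ul{31})+(3\ul{21})+(3\ul{12}).
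\end{equation}
Adding the nonadjacent noninversions, we get
\begin{equation}\label{e:T}
T=(\inv-\des)+(\ul{12}3)+(\ul{13}2)+(\ul{21}3).
\end{equation}

Define $F^*=N-F^c$. By \eqref{e:inv} and \eqref{e:T}, the commuting involutions
$F\mapsto F^{rc}$ and $F\mapsto F^*$ preserve the form \eqref{e:form}, and hence
act on $\M$. Clearly
\begin{equation}\label{e:sym}
[F^{rc},\pi]=[F,\pi^{rc}],\qquad [F^*,\pi]=\ol{[F,\pi^c]}.
\end{equation}
Let $\comaj=\maj^{rc}=n\,\des-\maj$ and $\comakl=\makl^{rc}$, and define
\begin{gather*}
\mu_1=\maj+\delta,\qquad \mu_2=\maj+\delta-\eps,\qquad \mu_3=\makl+\delta,\qquad
\mu_4=\mu_1^{rc}=\comaj+\eps,\\
\rho F=T+2(\head-1)-F .
\end{gather*}
By \eqref{e:delta}--\eqref{e:T}, the operation $\rho$ also preserves the form
\eqref{e:form}. Directly from the definitions,
\begin{equation}\label{e:rho}
\begin{gathered}
\bast=\comaj-\delta,\qquad \foze=\comakl-\delta,\\
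(\rho F)^*=\rho(F^*),\qquad (\rho F)^{rc}=T+2(n-\last)-F^{rc}.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:star}
\begin{enumerate}
\item $F^*=F$ for $F=\inv$, $\maj$, $\bast$, $\mu_1$, $\mu_2$, $\rho\inv$,
$\rho\comaj$, $\rho\mu_1$, $\rho\mu_2$, $\rho\mu_4$.
\item $F^*=F^{rc}$ for $F=\mak$, $\foze$, $\mu_3$.
\item $\makl^*=\comakl-\delta+\eps$ and $(\bast')^*=(\bast'')^{rc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\inv$, $\maj$ and $\comaj$ are fixed by $*$, and
$(F+a\delta+b\eps)^*=F^*+a\delta+b\eps$. With \eqref{e:rho} this gives (1). If
$F=\des+P$, then $F^*=\des+T-P^c$. Hence \eqref{e:inv} and \eqref{e:T} give
\begin{align*}
\mak^*&=\des+(2\ul{31})+(3\ul{21})+(\ul{21}3)=\mak^{rc},\\
\makl^*&=\des+(2\ul{31})+(3\ul{21})+(\ul{13}2)+(\ul{21}3)-(2\ul{13})=\foze+\eps,\\
(\bast')^*&=\des+(\ul{23}1)+(\ul{32}1)+(\ul{21}3)=(\bast'')^{rc}.
\end{align*}
This proves (3). It follows that $\foze^*=\makl-\eps=\foze^{rc}$ and
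$\mu_3^*=\comakl+\eps=\mu_3^{rc}$.
\end{proof}

\begin{proposition}\label{p:321}
Over $\Sym_n(321)$ we have
\begin{gather*}
\maj=\makl,\qquad \bast=\foze,\qquad \mu_1=\mu_3,\qquad \makl^*=\mu_2^{rc},\\
\rho\comaj=\rho\comakl,\qquad (\rho\comakl)^*=\rho\mu_2,\qquad
\rho\mu_1=\rho\mu_3,\qquad (\rho\mu_3)^*=\rho\mu_4 .
\end{gather*}
\end{proposition}

\begin{proof}
Here $(3\ul{21})=(\ul{32}1)=0$, so $\maj=\makl$ and $\comaj=\comakl$. Apply
\eqref{e:rho} and Lemma~\ref{l:star}.
\end{proof}

We shall twice use the insertion encoding of Fran\c con and Viennot \cite{FV}.
The \emph{$x$-blocks} of $\sigma$ are its maximal factors with all letters at
most $x$. In passing from the $(x-1)$-blocks to the $x$-blocks, the letter $x$
forms a new block, is put in front of a block, is put behind a block, or joins
two neighbouring blocks. Permutations correspond bijectively to the sequences of
such steps that end with a single block. Moreover:
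\begin{itemize}
\item $x\in\DT$ if and only if $x$ is put in front of a block or joins two blocks;
\item $x\in\DB$ if and only if $x$ forms a new block or is put in front of a
block, and $x\neq\head(\sigma)$;
\item the number of occurrences of $2\ul{31}$ starting with $x$ is the number of
$x$-blocks to the right of the one containing $x$.
\end{itemize}

The Mahonian statistics in the next lemma are not new, see \cite{BS26,FR}. The
idea of reflecting a distribution while the first letter is fixed, which is what
$\rho$ does, is taken from \cite{BS26}. We give a proof in order to identify our
list with $\M$.

\begin{lemma}\label{l:mahon}
Let $F\in\{\inv,\comaj,\comakl,\mu_1,\mu_2,\mu_3,\mu_4\}$. For all $k\in[n]$,
\begin{equation}\label{e:first}
\sum_{\sigma\in\Sym_n,\ \head(\sigma)=k}q^{F(\sigma)}=q^{k-1}[n-1]_q!\,.
\end{equation}
Consequently $F$ and $\rho F$ belong to $\M$.
\end{lemma}

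\begin{proof}
Since $[n-1]_q!$ is palindromic of degree $T$, \eqref{e:first} for $F$ implies
\eqref{e:first} for $\rho F$. Summing over $k$ gives the last statement.

Let $n\ge2$ and let $\sigma'$ be $\sigma$ without its first letter. Then
$\inv(\sigma)=k-1+\inv(\sigma')$ and $\mu_1(\sigma)=k-1+\maj(\sigma')$, which
settles $\inv$ and $\mu_1$.

The statistic $h=\maj-(n-\last)$ is unchanged when $1$ is added to every letter
modulo $n$. Indeed, both terms drop by $1$ if $\last\ne n$, and both grow by
$n-1$ otherwise. Each orbit of this operation contains every first letter once
and every last letter once, and $h=\maj$ when $\last=n$. So $h$ has distribution
$[n-1]_q!$ when either end letter is fixed. This settles $\mu_2=h+\head-1$ and
$\comaj=h^{rc}+\head-1$.

Next, $\mu_4(\sigma)$ is $n-\last(\sigma)$ plus the $\comaj$ of $\sigma$ without
its last letter. Its distribution for $\head=k$ is therefore
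\[
[n-2]_q!\Big(q^{k-1}\sum_{\ell>k}q^{n-\ell}+q^{k-2}\sum_{\ell<k}q^{n-\ell}\Big)
=q^{k-1}[n-1]_q!\,.
\]

Finally let $K=\makl-\des=\sum_{x\in\DB}(x-1)+(2\ul{31})$. We compute the
distribution of $K$ by insertion, prescribing the first letter $k$ and possibly a
last letter $\ell>k$. Let $z$ mark the number of blocks, and let $\theta$ be the
linear operator $z^m\mapsto[m]_qz^m$. Inserting $1$ gives $z$. For $x\ge2$ put
$y=q^{x-1}$ and $p_x=z(1+qz)\cdots(1+q^{x-1}z)$, and let $p_1=z$. Nothing may be
placed before $k$ or after $\ell$. Summing over the permitted steps, the
insertion of $x$ acts as follows.
\[
\begin{array}{lll}
\text{case}&\text{image of }z^m&\text{image of }p_{x-1}\\\hline
x<k&\theta\big((1+yz)(z^m+z^{m-1})\big)&[x]_q\,p_x\\
x=k&q^mz^{m+1}+q^{m-1}z^m&p_x\\
k<x<\ell&(1+yz)\,\theta(z^m+z^{m-1})&[x-1]_q\,p_x\\
x=\ell&(1+yz)z^m&p_x\\
x>\ell&(1+yz)(1+qz)\,\theta(z^{m-1})&q[x-2]_q\,p_x
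\end{array}
\]
The last column follows from
$\theta\big((1+z)(1+qz)\cdots(1+q^{j-1}z)\big)=[j]_q\,p_j$. If no last letter is
prescribed, the third line applies to all $x>k$. Taking the coefficient of $z$
after step $n$, we find that $K$ has distribution $[n-1]_q!$ for $\head=k$. This
settles $\mu_3=K+\head-1$. We also find that $K$ has distribution
$q^{n-\ell}[n-2]_q!$ for $\head=1$ and $\last=\ell$. Since
$K(1\oplus\tau)=\makl(\tau)$, applying $rc$ to $\tau$ settles $\comakl$.
\end{proof}

\section{Equidistributions via Dyck paths}

Over $\Sym_n(231)$ we use the abbreviations
\begin{gather*}
A=(\ul{13}2),\qquad B=(\ul{31}2),\qquad C=(3\ul{12}),\qquad E=C-\delta,\\
d=\des,\qquad s=\sum_{x\in\DT}(x-1),\qquad t=nd-s,\qquad u=n-\last,\qquad
v=\head-1 .
\end{gather*}
By \eqref{e:delta} we have $\delta=B-A=v-d$ and $\eps=u-d=-(2\ul{13})$.

\begin{lemma}\label{l:coord}
Over $\Sym_n(231)$ the statistics $d,s,t,u,\eps$ depend only on $n$ and $\DT$, and
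\begin{align*}
\mak&=\bast''=s,&\makl&=s-B,&\maj&=s-C,\\
\mak^{rc}&=t,&\comakl&=t+B,&\comaj&=t+C.
\end{align*}
\end{lemma}

\begin{proof}
The letters larger than $\last(\sigma)$ appear in decreasing order, so they are
all descent tops. Thus $\last(\sigma)$ is the largest letter outside
$\DT(\sigma)$, and the first claim follows. Counting the letters below and above
each descent top gives
\[
s=\des+(1\ul{32})+(2\ul{31})+(\ul{31}2)+(\ul{32}1),\qquad
t=\des+(3\ul{21})+(\ul{21}3).
\]
Now use $(2\ul{31})=(\ul{23}1)=0$, which turns \eqref{e:inv} into
$(\ul{32}1)+B=(3\ul{21})+C$.
\end{proof}

Let $\mathcal P_n$ be the set of pairs $(X,Z)$ of subsets of $[n-1]$ such that
$|X|=|Z|$ and $|X\cap[j]|\ge|Z\cap[j]|$ for all $j$. We write $\Sigma X$ for the
sum of the elements of $X$. The first encoding below is essentially that of Stump
\cite{St}, and the second is a special case of \cite{FV}.

\begin{lemma}\label{l:pairs}
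Both $\sigma\mapsto(\Des,\DT-1)$ and $\sigma\mapsto(\DB,\DT-1)$ are bijections
$\Sym_n(231)\to\mathcal P_n$. The difference $\Sigma Z-\Sigma X$ equals $C$ under
the first and $B$ under the second. Under both, $\head(\sigma)$ is the least
$j\geq1$ with
\begin{equation}\label{e:cut}
|X\cap[j]|=|Z\cap[j-1]|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta$ be the standard bijection to Dyck paths, given by
$\Delta((1\ominus\alpha)\oplus\beta)=U\Delta(\alpha)D\Delta(\beta)$. By induction
the $j$th up-step is matched with the $\sigma(j)$th down-step. So the $j$th
up-step belongs to a peak exactly when $j\notin\Des$, and the $i$th down-step
belongs to a peak exactly when $i\notin\DT$.

Put $X=\Des$ and $Z=\DT-1$. Suppose that the $r$th valley is preceded by $j_r$
up-steps and $i_r$ down-steps. Then the $j_r$ are the elements of
$[n-1]\setminus X$ and the $i_r$ those of $[n-1]\setminus Z$. A Dyck path is
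determined by these two sequences, and the only constraint on them is
$j_r\ge i_r$. This is the condition $(X,Z)\in\mathcal P_n$. The sum of the valley
heights is $\Sigma Z-\Sigma X=s-\maj=C$. The path returns to the axis after $j<n$
up-steps exactly when $j\notin X\cup Z$ and $|X\cap[j]|=|Z\cap[j]|$. In
$\mathcal P_n$ this is equivalent to \eqref{e:cut}, which always holds for $j=n$.
The first return occurs at $j=\head(\sigma)$.

For the second map, recall that avoiding $231$ is the same as avoiding $2\ul{31}$
\cite{Cl}. In the insertion encoding of the word $0\sigma$, this says that every
letter lands in the last block. So the step at $x$ is determined by whether
$x\in\DB$ and whether $x\in\DT$. A step with $x\in\DT$ is possible if and only if
there are at least two blocks, and the number of blocks before step $x$ is
$1+|\DB\cap[x-1]|-|\DT\cap[x-1]|$. Thus a pair $(\DB,\DT)$ occurs, and then only
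once, if and only if $|\DB|=|\DT|$ and $|\DT\cap[x]|\le|\DB\cap[x-1]|$ for all
$x$. This says that $(\DB,\DT-1)\in\mathcal P_n$.

Here $\Sigma Z-\Sigma X=s-\makl=B$. Finally, $|\DB\cap[j]|-|\DT\cap[j]|$ counts
the descents from a letter above $j$ to a letter in $[j]$. It vanishes exactly
when $\sigma$ begins with a permutation of $[j]$, and the least such $j$ is
$\head(\sigma)$.
\end{proof}

We write $F\sim G$ if the statistics, or tuples of statistics, $F$ and $G$ are
equidistributed over $\Sym_n(231)$ for all $n$. Part (1) below is close to the
bijection between $\maj$ and $\makl$ in \cite{DTV,Ho}.

\begin{corollary}\label{c:pairs}
\begin{enumerate}
\item $(\DT,\head,B)\sim(\DT,\head,C)$.
\item $(C,d)\sim(C,n-1-d)$.
\item $s-C\sim t\sim N-s$ and $t+C\sim s$.
\item $(\des,\maj)\sim(\asc,N-\comaj)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate from Lemma~\ref{l:pairs}. For the rest, use the first
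encoding and the following two involutions of $\mathcal P_n$:
\[
(X,Z)\mapsto(n-Z,\,n-X),\qquad
(X,Z)\mapsto([n-1]\setminus Z,\,[n-1]\setminus X).
\]
Both preserve $C$. They turn $(d,\maj,s)$ into $(d,t,\comaj)$ and into
$(n-1-d,\,N-s,\,N-\maj)$ respectively. This gives (2) and (3), and their
composition gives (4).
\end{proof}

\begin{proposition}\label{p:inv321}
The distribution of $(\inv,\head-1)$ over $\Sym_n(321)$ equals that of $(C+d,u)$
over $\Sym_n(231)$.
\end{proposition}

\begin{proof}
Krattenthaler's bijection \cite{Kr} from $\Sym_n(321)$ to Dyck paths creates,
from left to right, a peak of height $\sigma(i)-i+1$ for each left-to-right
maximum $\sigma(i)$. So the first peak has height $\head(\sigma)$, and
$\inv(\sigma)$ is the sum of $(\text{height}-1)$ over all peaks, as noted in
\cite{CEKS}.

For $\tau\in\Sym_n(231)$ the path $\Delta(\tau)$ has $n-d$ peaks, and their
heights add up to $n$ plus the sum $C$ of the valley heights. The sum of
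$(\text{height}-1)$ is therefore $C+d$. The last peak has height $u+1$. Reflecting
the path completes the bijection.
\end{proof}

\section{Equidistributions via generating functions and block decomposition}

Vajnovszki \cite{Va} showed that the reverses of $A$, $B$ and $C$ are
equidistributed over $\Sym_n(132)$, also jointly with $\des$. We need to control
the last letter and the sum of the descent tops as well, and we do so by fixing
the whole set $\DT$. A related use of $\DT$ and $(\ul{13}2)$ appears in Amini's
proof that $[\mak,231]=[\foze,231]$.

\begin{theorem}\label{th:area}
We have $(\DT,A)\sim(\DT,B)\sim(\DT,C)\sim(\DT,E)$.
\end{theorem}

\begin{proof}
Corollary~\ref{c:pairs}(1) gives $(\DT,B)\sim(\DT,C)$. Since $\delta$ is
determined by $\DT$ and $\head$, it also gives
$(\DT,E)\sim(\DT,B-\delta)=(\DT,A)$. It remains to compare $A$ and $B$.

Let $x$ and $y$ be noncommuting variables. For $\sigma\in\Sym_n$ let $w(\sigma)$
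be the word of length $n$ whose $i$th letter is $y$ if $i\in\DT(\sigma)$ and $x$
otherwise. Summing over all nonempty $231$-avoiding permutations, put
\[
\mathcal A=\sum_\sigma q^{A(\sigma)}w(\sigma),\qquad
\mathcal B=\sum_\sigma q^{B(\sigma)}w(\sigma).
\]
A superscript $+$ denotes the substitution $x\mapsto qx$, $y\mapsto qy$.

Write $\sigma=\alpha\oplus(1\ominus\beta)$. Then $w(\sigma)=w(\alpha)x$ if $\beta$
is empty, and $w(\sigma)=w(\alpha)w(\beta)y$ otherwise. If $\alpha$ is nonempty,
the ascent to $n$ forms a $\ul{13}2$ with each letter of $\beta$. Hence
$A(\sigma)=A(\alpha)+A(\beta)+\chi(\alpha\neq\emptyset)|\beta|$, and
\begin{equation}\label{e:A}
\mathcal A=(1+\mathcal A)x+\mathcal A(1+\mathcal A^+)y .
\end{equation}

Let $\mathcal I$ be the part of $\mathcal B$ coming from permutations that begin
with their largest letter. Since $B$ is additive under $\oplus$, we have
$\mathcal B=(1+\mathcal B)\mathcal I$. A permutation of length at least two
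counted by $\mathcal I$ is uniquely of the form $1\ominus(\alpha\oplus\beta)$,
where $\alpha$ is counted by $\mathcal I$ and $\beta$ is any $231$-avoiding
permutation, possibly empty. Its first descent forms a $\ul{31}2$ with exactly
the letters of $\beta$. Therefore
\[
\mathcal I=x+\mathcal I(1+\mathcal B^+)y .
\]
Multiplying on the left by $1+\mathcal B$ shows that $\mathcal B$ also satisfies
\eqref{e:A}. That equation determines the terms of each degree from those of
lower degree, so $\mathcal A=\mathcal B$.
\end{proof}

As a first application we recover the equality $[\mad,312]=[\inv,312]$ of Kim,
M\'esz\'aros, Panova and Wilson \cite{KMPW}, in the following form.

\begin{corollary}\label{c:carlitz}
We have $2A+d\sim\inv$.
\end{corollary}

\begin{proof}
Substitute $(x,y,q)\mapsto(z,qz,q^2)$ in \eqref{e:A}. The generating function
$J(z)$ of $2A+d$, with constant term $1$, is then the unique solution of
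\[
(J(z)-1)\big(1-qzJ(q^2z)\big)=zJ(z).
\]
By the decomposition $(1\ominus\alpha)\oplus\beta$, the generating function of
$\inv$ satisfies $I(z)-1=zI(qz)I(z)$. Since $1/I(qz)=1-qzI(q^2z)$, it solves the
same equation.
\end{proof}

\begin{proposition}\label{p:swap}
We have $\ol{[\rho\inv,231]}=[\inv,231]$ and
$\ol{[\rho\mu_1,231]}=[\rho\comaj,231]$.
\end{proposition}

\begin{proof}
Let $\sigma=(1\ominus\alpha)\oplus\beta$ with $|\alpha|=j$ and $|\beta|=k$. Then
$v=j$ and $N-T=j+k$, so
\[
\inv(\sigma)=j+\inv(\alpha)+\inv(\beta),\qquad
N-\rho\inv(\sigma)=k+\inv(\alpha)+\inv(\beta).
\]
Exchanging $\alpha$ and $\beta$ proves the first equality.

For the second, let $L(\gamma)=\binom{|\gamma|}2-\comaj(\gamma)$ and
$\asc(\emptyset)=0$. We have $T=\binom j2+\binom k2+jk$ and
\[
\comaj(\sigma)=\chi(j>0)(j+k)+\comaj(\alpha)+k\,\des(\alpha)+\comaj(\beta).
\]
Hence
\begin{align*}
\rho\comaj(\sigma)&=j+L(\alpha)+L(\beta)+k\,\asc(\alpha),\\
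N-\rho\mu_1(\sigma)&=k+\maj(\sigma)-\des(\sigma)
=k+\maj(\alpha)+\maj(\beta)+j\,\des(\beta).
\end{align*}
By Corollary~\ref{c:pairs}(4) there is a length-preserving bijection $\psi$ of the
$231$-avoiding permutations with $(\des,\maj)\circ\psi=(\asc,L)$. The map
$(\alpha,\beta)\mapsto(\psi\beta,\psi\alpha)$ carries the first expression to the
second.
\end{proof}

\section{Summary and open problems}\label{s:summary}

Table~\ref{t:main} assigns a label to each pair $(F,\pi)$. The number in the
label is $\sum_{\sigma\in\Sym_5(\pi)}F(\sigma)$, and a letter is attached when
several classes share that number. The \emph{mirror} of a label replaces its
number $m$ by $420-m$ and keeps its letter. In accordance with \eqref{e:sym},
the table is extended by two rules.
\begin{itemize}
\item The row of $F^{rc}$ is the row of $F$ with the columns $132,213$ exchanged
and the columns $231,312$ exchanged.
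\item The row of $F^*$ is the row of $F$ read backwards, with every label
mirrored.
\end{itemize}
These rules agree with the identities of Lemma~\ref{l:star}. We shall see that
they produce a row for every element of $\M$.

\begin{table}[ht]
\begin{tabular}{l|llllll}
&$123$&$132$&$213$&$231$&$312$&$321$\\\hline
$\maj$   &280a&187a&233a&187a&233a&140a\\
$\inv$   &290 &244 &244 &176 &176 &130\\
$\mak$   &280a&187a&233a&233a&187a&140a\\
$\makl$  &280b&197a&223b&187a&233a&140a\\
$\mad$   &247 &212a&202a&130 &176 &167a\\
$\bast$  &272 &197a&187a&233a&223a&148\\
$\bast'$ &280c&187a&233c&222 &166 &138\\
$\bast''$&282 &198 &254 &233a&187c&140c\\
$\foze$  &272 &187a&197a&233a&223a&148\\
$\foze'$ &239a&176 &202a&141 &233e&177\\
$\foze''$&249 &213 &233b&176 &130 &167b\\
$\sist$  &223c&130 &176 &212b&202b&191\\
$\sist'$ &231 &130 &212a&176 &202b&183\\
$\sist''$&239b&176 &202a&130 &212b&175\\\hline
$\mu_1$      &288 &223b&233a&187a&197b&132\\
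$\mu_2$      &280b&223b&197a&223a&197b&140b\\
$\mu_3$      &288 &233a&223b&187a&197b&132\\
$\rho\inv$   &202a&248 &176 &244 &172 &218a\\
$\rho\comaj$ &212c&259 &233d&187d&161 &208c\\
$\rho\comakl$&212d&269 &223d&187d&161 &208c\\
$\rho\mu_1$  &204a&269 &187d&233d&151 &216a\\
$\rho\mu_2$  &212d&269 &223d&197d&151 &208d\\
$\rho\mu_3$  &204b&259 &197e&233d&151 &216a\\
$\rho\mu_4$  &204b&259 &197e&223e&161 &216b
\end{tabular}
\medskip
\caption{The classification. Two pairs are equidistributed if and only if their
labels agree.}\label{t:main}
\end{table}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Clearly (1) implies (2).

\medskip\noindent\emph{Equal labels give equal distributions.}
We show at the same time that mirror labels belong to sequences $[F,\pi]$ and
$\ol{[F,\pi]}$. By \eqref{e:sym} and Lemma~\ref{l:star} we may discard the row
$\bast''$, and the columns $123$, $132$, $213$ of the thirteen rows named in
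parts (1) and (2) of that lemma. This leaves $99$ entries to compare.

Entries with $\pi\in\{132,213,231,312\}$ can be transported to $\Sym_n(231)$:
\begin{gather*}
[F,132]=[F^r,231],\qquad [F,213]=[F^c,231],\qquad [F,312]=[F^{rc},231],\\
\ol{[F,132]}=[(F^*)^{rc},231],\qquad \ol{[F,213]}=[F^*,231].
\end{gather*}
Table~\ref{t:transport} records the resulting statistics. Its top and bottom
parts follow from \eqref{e:rho} and Lemmas~\ref{l:star} and~\ref{l:coord}. For
instance, $\makl^*=\comakl-\delta+\eps=t+A+\eps$. The middle part follows by
applying $r$, $c$ or $rc$ to the patterns in Table~\ref{t:fourteen} and using
$(2\ul{31})=(\ul{23}1)=0$ and $(2\ul{13})=d-u$. For instance,
$\mad^c=2(2\ul{13})+(\ul{13}2)+\asc=A+n-1+d-2u$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\resizebox{\textwidth}{!}{$
\begin{array}{l|l|llll}
\text{label}&\text{statistic over }\Sym_n(231)&W=A&W=B&W=C&W=E\\\hline
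\text{187a}&s-W&[\mu_3,231]&[\makl,231]&[\maj,231]&[\mu_1,231]\\
\text{233a}&t+W&[\foze,231]&[\makl,312]&[\maj,312]&[\bast,231]\\
\text{223a}&s-W-\eps&\ol{[\makl,132]}&[\foze,312]&[\bast,312]&[\mu_2,231]\\
\text{197b}&t+W+\eps&\ol{[\makl,213]}&[\mu_3,312]&[\mu_1,312]&[\mu_2,312]\\
161&T+2u-(s-W)&\ol{[\rho\mu_3,132]}&[\rho\comakl,312]&[\rho\comaj,312]&[\rho\mu_4,312]\\
151&T+2u-(t+W+\eps)&\ol{[\rho\comakl,132]}&[\rho\mu_3,312]&[\rho\mu_1,312]&[\rho\mu_2,312]\\\hline
130&W+d&[\sist'',231]&[\mad,231]&[\foze'',312]&\\
130&W+n-1-d&[\sist',132]&[\sist,132]&&\\
176&2W+d&[\sist',231]&[\mad,312],\ [\foze'',231]&&\\
176&2W+n-1-d&[\foze',132],\ [\sist'',132]&[\sist,213]&&\\
\text{202a}&W+n-1+d-2u&[\mad,213]&[\sist'',213]&[\foze',213]&\\
\text{202b}&W+3d-2u&[\sist,312]&[\sist',312]&&\\
\text{212a}&2W+n-1-u&[\mad,132]&[\sist',213]&&\\
\text{212b}&2W+2d-u&[\sist,231]&[\sist'',312]&&\\\hline
\text{187d}&T+2v-(t+W)&&[\rho\comakl,231]&[\rho\comaj,231]&\\
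\text{233d}&T+2v-(s-W+\delta)&&[\rho\mu_3,231]&[\rho\mu_1,231]&\\
\text{197d}&T+2v-(s-W+\delta-\eps)&&\ol{[\rho\comakl,213]}&[\rho\mu_2,231]&\\
\text{223e}&T+2v-(t+W+\eps)&&\ol{[\rho\mu_3,213]}&[\rho\mu_4,231]&
\end{array}$}
\medskip
\caption{Each entry is the distribution of the statistic in its row, with $W$
given by its column.}\label{t:transport}
\end{table}

In the top and middle parts, each statistic is a multiple of $W$ plus a function
of $n$ and $\DT$. So the entries in a row coincide by Theorem~\ref{th:area}. In
the bottom part the added function also involves $\head$, but only $B$ and $C$
occur, so Corollary~\ref{c:pairs}(1) applies. The remaining identifications are
the following.
\begin{itemize}
\item \emph{Labels 187a and 233a.} By Lemmas~\ref{l:star} and~\ref{l:coord},
$[\mak,231]=\ol{[\bast',132]}$ is the distribution of $s$, and $[\mak,312]$ is
that of $t$. Apply Corollary~\ref{c:pairs}(3).
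\item \emph{Label 130.} The two rows agree by Theorem~\ref{th:area} and
Corollary~\ref{c:pairs}(2). They equal $[\inv,321]$ by
Proposition~\ref{p:inv321}.
\item \emph{Label 176.} The two rows agree for the same reason. They equal
$[\inv,231]=[\inv,312]$ by Corollary~\ref{c:carlitz}, and hence
$\ol{[\rho\inv,231]}$ by Proposition~\ref{p:swap}.
\item \emph{Label 202a.} Since $N-\rho\inv=\inv+n-1-2(\head-1)$, this row equals
$\ol{[\rho\inv,321]}$ by Proposition~\ref{p:inv321}.
\item \emph{Labels 187d and 233d.} These are related by Proposition~\ref{p:swap}.
\item \emph{Labels 140a, 148, 132, 140b, 208c, 208d, 216a, 216b.} These are the
eight identities of Proposition~\ref{p:321}, in order. For 140a we also use
Amini's theorem that $[\maj,321]=[\mak,321]$ \cite[\S2]{Am}.
\end{itemize}
Every other label occurs, together with its mirror, only once among the $99$
entries.

\medskip\noindent\emph{Different labels give different distributions for $n=5$.}
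Listing the $42$ permutations in $\Sym_5(231)$ and the $42$ in $\Sym_5(321)$ gives
the following total numbers of occurrences.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|c|cccccc|cccccc}
&\ul{21}&1\ul{32}&2\ul{31}&3\ul{21}&\ul{32}1&\ul{31}2&\ul{21}3
&1\ul{23}&2\ul{13}&3\ul{12}&\ul{23}1&\ul{13}2&\ul{12}3\\\hline
231&84&57&0&46&46&46&57&67&36&46&0&46&57\\
321&56&47&37&0&0&37&47&86&45&37&37&45&86
\end{array}
\]
The totals for the other four classes follow by reverse and complement. The
numbers in Table~\ref{t:main} then follow by linearity. Labels with different
numbers therefore have different distributions. No number equals $210$, so by
mirroring it suffices to separate the labels that share a number below $210$.
Their distributions, read from the same two lists, are shown in
Table~\ref{t:five}. They are all different.

\begin{table}[ht]
\small
\begin{tabular}{ll|ll}
140a&1,4,9,9,9,5,5            &197a&1,4,3,5,7,7,5,4,4,1,1\\
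140b&1,4,9,9,8,7,4            &197b&1,2,3,7,7,7,7,4,2,1,1\\
140c&1,4,6,11,11,7,2          &197c&0,2,3,8,7,7,6,6,3\\
167a&1,4,6,7,7,7,5,4,0,1      &197d&1,4,3,6,6,6,6,4,4,1,1\\
167b&1,4,6,7,7,7,5,3,2        &197e&1,3,4,7,5,5,7,5,3,1,1\\
181a&0,2,4,7,10,8,7,4         &202a&1,1,2,4,8,10,10,5,1\\
181b&0,2,4,8,8,9,7,4          &202b&1,1,2,6,9,7,8,5,2,1\\
187a&1,4,3,8,6,6,6,4,2,1,1    &204a&1,1,2,4,8,10,9,5,2\\
187b&1,3,6,5,7,6,6,4,2,1,1    &204b&1,1,2,4,8,9,10,6,1\\
187c&1,4,6,4,7,6,6,2,4,1,1    &208a&1,2,3,4,7,6,10,5,2,1,1\\
187d&1,4,5,7,4,7,5,4,3,1,1    &208b&1,2,3,5,7,6,8,4,4,1,1\\
187e&1,3,3,7,10,5,6,3,2,1,1   &208c&0,0,4,5,10,8,7,4,2,1,1\\
    &                         &208d&0,1,2,6,10,8,7,4,2,1,1
\end{tabular}
\medskip
\caption{Coefficients of $q^0,q^1,\dots$ for $n=5$. The mirror label has $q^i$
replaced by $q^{10-i}$.}\label{t:five}
\end{table}

\medskip\noindent\emph{The table covers $\M$.}
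The statistics in Table~\ref{t:main} lie in $\M$ by Lemma~\ref{l:mahon}. Consider
the set formed by the last label of a row and the mirror of its first label. It
is invariant under $rc$ and $*$. It separates all the rows except the pairs
\[
\{\maj,\mak\},\qquad\{\bast,\foze\},\qquad\{\mu_1,\mu_3\},\qquad\{\bast',\bast''\}.
\]
In each of the first three pairs exactly one row is fixed by $*$, while the last
pair lies in one orbit. So there are $23$ orbits.

Every row except $\inv$ has different labels in the columns $231$ and $312$, and
is therefore moved by $rc$. The twelve statistics other than $\inv$ in
Lemma~\ref{l:star}(1),(2) thus have orbits of size two. In the remaining ten
orbits the last label is not the mirror of the first, so these have size four. We
have found $1+24+40=65$ elements of $\M$. By Theorem~\ref{th:BS} there are no
others.

\medskip
The equivalence of (1)--(3) follows. Up to mirroring, Table~\ref{t:main} has $44$
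labels, which gives $88$ classes. Its first fourteen rows contain $44$ distinct
labels. Finally, $[\maj,321]$ and $[\bast',321]$ have different labels but agree
for $n\le4$, the common polynomial for $n=4$ being $1+3q+5q^2+3q^3+2q^4$.
\end{proof}

\begin{remark}\label{r:amini}
The first fourteen rows of Table~\ref{t:main} agree with the conjectured table in
the first arXiv version of \cite{Am}, after two corrections.
\begin{enumerate}
\item The patterns attached to $\foze''$ must be reversed. This is the form in
which those entries are stated and proved in \cite{DTV}.
\item The sequence $[\foze',213]$ is placed there in the class of $[\inv,321]$.
This fails for $n=3$, where the polynomials are $1+q+2q^2+q^3$ and $1+2q+2q^2$.
The correct statement is $[\foze',213]=[\mad,213]=[\sist'',213]$.
\end{enumerate}
\end{remark}

By Theorem~\ref{th:BS}, our classification covers every Mahonian $3$-function
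with nonnegative real coefficients, up to reverse and complement. It does not
cover signed combinations outside the form \eqref{e:form}, and we know of no
classification of the Mahonian statistics among those. It would also be
interesting to know whether a bound like the one in Theorem~\ref{th:main}(2)
holds for all statistics of the form \eqref{e:form}, Mahonian or not.

\begin{thebibliography}{99}

\bibitem{Am} N.~Amini, \emph{Equidistributions of Mahonian statistics over
pattern avoiding permutations}, Electron. J. Combin. \textbf{25}(1) (2018), P1.7;
arXiv:1705.05298.

\bibitem{BS} E.~Babson and E.~\Stein, \emph{Generalized permutation patterns and
a classification of the Mahonian statistics}, S\'em. Lothar. Combin. \textbf{44}
(2000), B44b.

\bibitem{BS26} E.~Babson and E.~\Stein, \emph{Mahonian pattern functions,
nonnegative and integral representations}, arXiv:2612.05763.

\bibitem{Ch} J.~N.~Chen, \emph{Equidistributions of MAJ and STAT over pattern
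avoiding permutations}, arXiv:1707.07195.

\bibitem{CEKS} S.-E.~Cheng, S.~Elizalde, A.~Kasraoui and B.~E.~Sagan,
\emph{Inversion polynomials for $321$-avoiding permutations}, Discrete Math.
\textbf{313} (2013), 2552--2565.

\bibitem{Cl} A.~Claesson, \emph{Generalized pattern avoidance}, European J.
Combin. \textbf{22} (2001), 961--971.

\bibitem{DTV} P.~T.~Do, T.~T.~H.~Tran and V.~Vajnovszki, \emph{The
equidistribution of some Mahonian statistics over permutations avoiding a pattern
of length three}, arXiv:2103.10357.

\bibitem{DDJSS} T.~Dokos, T.~Dwyer, B.~P.~Johnson, B.~E.~Sagan and K.~Selsor,
\emph{Permutation patterns and statistics}, Discrete Math. \textbf{312} (2012),
2760--2775.

\bibitem{FR} D.~Foata and A.~Randrianarivony, \emph{Two oiseau decompositions of
permutations and their application to Eulerian calculus}, European J. Combin.
\textbf{27} (2006), 342--363.

\bibitem{FV} J.~Fran\c con and G.~Viennot, \emph{Permutations selon leurs pics,
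creux, doubles mont\'ees et double descentes, nombres d'Euler et nombres de
Genocchi}, Discrete Math. \textbf{28} (1979), 21--35.

\bibitem{Ho} T.~Hoang, \emph{Combinatorial statistics on pattern-avoiding
permutations}, Bachelor's thesis, arXiv:2304.04769.

\bibitem{KMPW} J.~S.~Kim, K.~M\'esz\'aros, G.~Panova and D.~B.~Wilson, \emph{Dyck
tilings, increasing trees, descents, and inversions}, J. Combin. Theory Ser. A
\textbf{122} (2014), 9--27.

\bibitem{Kr} C.~Krattenthaler, \emph{Permutations with restricted patterns and
Dyck paths}, Adv. in Appl. Math. \textbf{27} (2001), 510--530.

\bibitem{St} C.~Stump, \emph{On bijections between $231$-avoiding permutations
and Dyck paths}, S\'em. Lothar. Combin. \textbf{60} (2009), B60a.

\bibitem{Va} V.~Vajnovszki, \emph{The equidistribution of some length three
vincular patterns on $S_n(132)$}, arXiv:1412.3512.

\end{thebibliography}

\end{document}
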